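\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tab}{\operatorname{tab}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\rt}{\mathrm{right}}
\newcommand{\tile}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{On the entropy of Bruhat intervals}
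\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the size of Bruhat intervals in $S_n$ as $n$ grows, and find that lower and general intervals behave in opposite ways. The size of a lower interval is governed by the point of maximal entropy of a polytope. As a consequence it can be computed within a factor $e^{\eps n}$ in deterministic polynomial time, for every $\eps>0$. For general intervals there is a constant $c>1$ such that approximation within a factor $c^n$ is NP-hard, and almost uniform sampling is impossible unless $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}

\subsection{Generalities}
Castillo, de la Fuente, Libedinsky and Plaza \cite{CFLP} expressed the size of the lower Bruhat interval attached to a dominant coweight through the volumes of the faces of a permutohedron. They treated more elements in \cite{Boat}, and they proposed to reach general intervals by similar ideas from convex geometry. Their formulas concern long elements of a fixed affine Weyl group. They set aside the finite Weyl groups, where it is the rank that grows, and cite the $\#$P-completeness of the corresponding problem for the weak order \cite{DP} as a warning.

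Hardness of exact counting does not exclude convex geometry. An interval in the weak order of $S_n$ counts the linear extensions of a poset \cite{BW}. Its size is therefore $n!$ times the volume of a polytope, and it can be approximated to any relative accuracy in randomized polynomial time \cite{DFK,KK}. For the strong order much less is available. If $w$ avoids four patterns, then $|[\id,w]|$ is the permanent of a skew Ferrers board \cite{Sj}. Permanents can be approximated \cite{JSV}, although their exact evaluation is $\#$P-complete even for general skew boards \cite{LM}. The average size of a lower interval has also been estimated \cite{HP,BCH,CM}. We know of no earlier approximation scheme covering all lower intervals, and of no earlier inapproximability result for Bruhat intervals.

In this paper we settle the question at the exponential scale. Convex optimization, together with the enumeration of pieces of bounded size, determines $\log|[\id,w]|$ up to $\eps n$ for every $w\in S_n$. Unless $\mathrm P=\mathrm{NP}$, no efficient method does the same for $\log|[u,w]|$.

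\subsection{The case of one rank condition}
Let $n=2k$ and $r\le k/2$. The permutations $x$ such that $x(a)>k$ for at most $r$ indices $a\le k$ form a lower interval $[\id,w]$, of size
\[
|[\id,w]|=(k!)^2\sum_{s\le r}\binom ks^2 .
\]
Now impose the same condition on a doubly stochastic matrix $P$: its upper right $k\times k$ corner has sum at most $r$. The entropy $H(P)=-\sum P_{ab}\log P_{ab}$ is largest when $P$ equals $r/k^2$ on the two off-diagonal corners and $(k-r)/k^2$ on the other two. For this $P$, Stirling's formula gives
\[
\log|[\id,w]|=H(P)-n+O(\log n).
\]

In general there are about $n^2$ rank conditions, and many of them leave room for only zero or one entries. Matrices can satisfy such conditions on average in ways that no permutation can imitate. We will see that this is harmless in a lower interval, because an offending entry can be pushed towards the diagonal at a small cost. In a general interval the lower bounds may forbid this repair, and the tight conditions can encode any graph.

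\subsection{Results}
For a matrix $P$ put $P[i,j]=\sum_{a\le i,\,b>j}P_{ab}$. We identify $x\in S_n$ with the matrix that has a $1$ at each $(a,x(a))$. For $w\in S_n$ consider the polytope
\[
\mathsf P(w)=\{P\text{ doubly stochastic}\mid P[i,j]\le w[i,j]\text{ for all }i,j\},
\]
whose integer points are the elements of $[\id,w]$. Let
\[
\Ent(w)=\max_{P\in\mathsf P(w)}H(P),\qquad h_w(t)=|\{a\le t\mid w(a)>t\}|.
\]

\begin{lettertheorem}[Entropy Formula]\label{A}
For every $\eps>0$ there is $K$ such that, for all $n$ and all $w\in S_n$,
\[
\Big|\log|[\id,w]|-\big(\Ent(w)-n\big)\Big|\le \eps n+K\,\big|\{1\le t\le n\mid h_w(t)\le K\}\big|.
\]
\end{lettertheorem}

Thus $|[\id,w]|=e^{\Ent(w)-n+o(n)}$ as soon as $h_w(t)\to\infty$ for all but $o(n)$ values of $t$, however slowly. The last term cannot be dropped, as $w=\id$ shows. It comes from pieces of bounded size, which can be counted directly. This gives a statement with no hypothesis on $w$.

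\begin{lettertheorem}[Lower intervals]\label{B}
For every $\eps>0$ there is a deterministic algorithm that, given $w\in S_n$, computes $|[\id,w]|$ within a factor $e^{\eps n}$. Its running time is a polynomial in $n$ whose degree does not depend on $\eps$.
\end{lettertheorem}

The shape of Theorem \ref{A} follows the formula of Cuckler and Kahn for perfect matchings of dense graphs \cite{CK} and the large deviation principle for random permutations \cite{Tr,KKRW}. That principle sees a permutation only up to changes of $o(n)$ in its rank function, and only at the scale $n!\,e^{-O(n)}$. The work here is to meet all the rank conditions exactly, and to do so at every scale.

Our main result is that Theorem \ref{B} fails for general intervals.

\begin{lettertheorem}[General intervals]\label{C}
There is a constant $c>1$ with the following properties.
\begin{enumerate}[(i)]
\item Given $u\le w$ in $S_n$, it is NP-hard to compute $|[u,w]|$ within a factor $c^n$.
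\item Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial time algorithm computes $|[u,w]|$ within a factor $c^n$ with probability at least $2/3$. Nor does any such algorithm sample from a distribution within total variation distance $1/2$ of the uniform distribution on $[u,w]$.
\end{enumerate}
\end{lettertheorem}

This separates general intervals from lower ones, and the strong order from the weak order. In particular, unless $\mathrm{NP}=\mathrm{RP}$, the size of $[u,w]$ is not the volume of an efficiently described convex body, even up to a factor $c^n$, since such volumes can be approximated \cite{DFK}. The number $|[u,w]|$ is the Euler characteristic of a Richardson variety and the number of vertices of a Bruhat interval polytope \cite{KW,TW}, so the theorem applies to both. It also applies to every classical family of finite or affine Weyl groups, with the rank as part of the input, because symmetric groups occur in them as standard parabolic subgroups.

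The proof borrows two standard devices: weighting good solutions so that they dominate a count \cite{JVV}, and subdividing each edge of a graph twice \cite{Po}. The new ingredient is their realization inside a single Bruhat interval.

\medskip
\textbf{Perspectives:} We do not know whether lower intervals can be approximated within a factor $1+\eps$ in polynomial time. A factor $\exp(n^{1-a})$ for some $a>0$ would already imply this, because sizes multiply under direct sums. We also do not know whether general intervals can be approximated within $C^n$ for some large constant $C$.

\subsection{Structure of the paper}
Section 2 fixes notation for rank functions and tables. Section 3 shows that relaxing the rank conditions slightly has little effect on the count. In Section 4 we deduce Theorems \ref{A} and \ref{B}. Section 5 proves Theorem \ref{C} and is independent of Sections 3 and 4.

\section{Preliminaries}

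\subsection{Rank functions and tables}
Rows are numbered from the top and columns from the left. The nonzero entries of a permutation are its \emph{rooks}. We use the standard criterion \cite[Theorem 2.1.5]{BB}:
\[
x\le w\iff x[i,j]\le w[i,j]\quad\text{for all }0\le i,j\le n.
\]

Split the rows into consecutive intervals of sizes $a_1,\dots,a_k$ and the columns into consecutive intervals of sizes $b_1,\dots,b_l$. Empty intervals are allowed. A \emph{table} is a non-negative integer $k\times l$ matrix with row sums $a_i$ and column sums $b_j$. The table $\tab(x)$ of a permutation records how many rooks lie in each product of intervals. The number of permutations with table $T$ is
\begin{equation}\label{fiber}
\frac{\prod_i a_i!\,\prod_j b_j!}{\prod_{i,j}T_{ij}!}.
\end{equation}

Given $T$, cut the $i$-th row interval into pieces of sizes $T_{i1},\dots,T_{il}$ and the $j$-th column interval into pieces of sizes $T_{1j},\dots,T_{kj}$. Matching the corresponding pieces increasingly gives a permutation $u_T$. Listing the pieces of each interval in the opposite order and matching them decreasingly gives a permutation $w_T$. Both have table $T$. The following description of the order on double cosets is well known.

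\begin{lemma}\label{tables}
We have $x\le w_T$ if and only if $\tab(x)[i,j]\le T[i,j]$ for all $i,j$. We have $x\ge u_T$ if and only if $\tab(x)[i,j]\ge T[i,j]$ for all $i,j$.
\end{lemma}

\begin{proof}
The numbers $\tab(x)[i,j]$ are the values of $x[\cdot,\cdot]$ at the corners of the partition, so the conditions are necessary. If $(i_0,i_1]$ is a row interval and $i_0\le i\le i_1$, then
\[
\max\big(x[i_0,j],\,x[i_1,j]-(i_1-i)\big)\le x[i,j]\le\min\big(x[i_0,j]+(i-i_0),\,x[i_1,j]\big).
\]
The first inequality is an equality for $u_T$, which increases on the interval. The second is an equality for $w_T$, which decreases on it. The same holds for column intervals, using the inverse permutations. Hence an inequality at the corners extends first to the lines of the partition and then to all $(i,j)$.
\end{proof}

\subsection{Ceilings}
To a point $p=(i,j)\in\{0,\dots,m\}^2$ we attach the \emph{quadrant}
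\[
Q(p)=\begin{cases}\{(a,b)\mid a\le i,\ b>j\}&\text{if }i\le j,\\ \{(a,b)\mid a>i,\ b\le j\}&\text{if }i>j.\end{cases}
\]
For a doubly stochastic $m\times m$ matrix $P$, let $\delta_P(p)$ be the sum of its entries in $Q(p)$. Then $\delta_P(i,j)=P[i,j]-\max(i-j,0)$. In particular $x\le w$ means $\delta_x\le\delta_w$. The function $\delta_P$ is $1$-Lipschitz in each variable, and $h_w(t)=\delta_w(t,t)$ is $1$-Lipschitz in $t$.

\begin{definition}
A \emph{ceiling} of size $m$ is a non-negative function $D$ on $\{0,\dots,m\}^2$ that is $1$-Lipschitz in each variable. It is \emph{$c$-thick} if $D(t,t)\ge cm$ for all $t$. We put
\[
N(D)=|\{x\in S_m\mid \delta_x\le D\}|,\qquad \Ent(D)=\max\{H(P)\mid P\text{ doubly stochastic},\ \delta_P\le D\}.
\]
\end{definition}

Thus $N(\delta_w)=|[\id,w]|$ and $\Ent(\delta_w)=\Ent(w)$.

We will twice use the following remark. If $\{1,\dots,s\}$ is split into $r$ intervals, then at least $s!/r^s$ permutations preserve every interval, since a multinomial coefficient with $r$ parts is at most $r^s$.

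\section{Raising a thick ceiling}

A thick ceiling may vanish on a large region away from the diagonal. Adding a constant to it removes all the conditions of rank zero. We show that the count nevertheless changes little.

\begin{prop}\label{raise}
For all $c,\eps\in(0,1)$ there are $\eta>0$ and $m_1$ such that every $c$-thick ceiling $D$ of size $m\ge m_1$ satisfies
\[
N(D+\eta m)\le e^{\eps m}N(D).
\]
\end{prop}

\begin{proof}
We first choose the constants. Put $r=\lceil4/c\rceil$. Choose $\gamma\in(0,1/2)$ so small that, with $\tau=\gamma c/16$ and $r'=\lceil1/\tau\rceil$,
\begin{equation}\label{gamma}
2\gamma\log\frac{e\,r'}{2\gamma}\le\frac\eps2 .
\end{equation}
Choose an integer $q$ with $\big(32e^2/(q\tau)\big)^{\tau/2}\le 1/(2r)$. Put $\theta=\tau/(16q)$ and $\eta=\gamma\theta/2$, so that $\eta\le\theta\le\tau<c/2$. From now on $m$ is large in terms of these constants. Let $\mathcal X$ be the set counted by $N(D+\eta m)$.

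\smallskip
\emph{Step 1: a crude bound.} Split $\{1,\dots,m\}$ into $r$ intervals of length at most $cm/2$. If $x$ preserves them, then $\delta_x\le cm/2$ everywhere, and $\delta_x(i,j)=0$ when $|i-j|>cm/2$. By thickness, $D(i,j)\ge cm/2$ when $|i-j|\le cm/2$. Hence
\begin{equation}\label{crude}
N(D)\ge m!/r^m .
\end{equation}

\emph{Step 2: few rooks lie where the ceiling is low.} Call a point $p$ \emph{low} if $D(p)<\theta m$, and let $O$ be the union of the quadrants of the low points. Call $x\in\mathcal X$ \emph{good} if it has at most $\tau m$ rooks in $O$. We claim that at least half of the elements of $\mathcal X$ are good.

Cut the square into a $q\times q$ array of boxes with sides at most $2m/q$. Consider one of the $2q-1$ lines of boxes running from north-east to south-west. Mark the last box on this line, if any, that meets the quadrant of a low point $p$ above the diagonal. All earlier boxes of the line lie in $Q(p)$. Do the same in the opposite direction for low points below the diagonal.

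Then $O$ is covered by the union $Z$ of at most $4q$ marked boxes, together with at most $4q$ quadrants of low points. An element of $\mathcal X$ has at most $2\theta m$ rooks in each such quadrant, hence at most $\tau m/2$ rooks in $O\setminus Z$. If it is not good, it has at least $z=\lceil\tau m/2\rceil$ rooks in $Z$. Now $|Z|\le16m^2/q$ and $m!/(m-z)!\ge(m/e)^z$. So the number of permutations with at least $z$ rooks in $Z$ is at most
\[
\binom{|Z|}{z}(m-z)!\le m!\left(\frac{32e^2}{q\tau}\right)^{z}\le\frac{m!}{(2r)^m}.
\]
By \eqref{crude} this is at most $N(D)/2\le|\mathcal X|/2$, which proves the claim.

\smallskip
\emph{Step 3: repairing a good permutation.} Let $x$ be good. It has a set $X$ of rooks such that
\begin{equation}\label{sample}
\big|\,|X\cap A|-\gamma|x\cap A|\,\big|\le\eta m\quad\text{for every rectangle }A.
\end{equation}
Indeed, select each rook independently with probability $\gamma$. By Hoeffding's inequality, \eqref{sample} fails with probability at most $2m^4e^{-2\eta^2m}<1$. Fix one such $X$ for each good $x$.

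Let $R=X\cup(x\cap O)$ and $s=|R|$. Let $a_1<\dots<a_s$ and $b_1<\dots<b_s$ be the rows and columns of $R$. Write $k_1(t)$ for the number of $a_k\le t$ and $k_2(t)$ for the number of $b_k\le t$. By \eqref{sample} and goodness, both are within $2\tau m$ of $\gamma t$. In particular $s\le2\gamma m$.

Take any $\pi\in S_s$ with $|\pi(k)-k|\le\tau m$ for all $k$. Let $x'$ be obtained from $x$ by replacing $R$ with the rooks $(a_k,b_{\pi(k)})$. We show that $\delta_{x'}\le D$.

Fix $p=(i,j)$. If $i\le j$, a new rook in $Q(p)$ has $k\le k_1(i)$ and $\pi(k)\ge k_2(j)+1$, so $k_2(j)+1-\tau m\le k\le k_1(i)$. The case $i>j$ is symmetric. Thus $Q(p)$ contains at most
\[
\max\big(0,\ 5\tau m-\gamma|i-j|\big)
\]
new rooks. By \eqref{sample}, the number of old rooks that remain in $Q(p)$ is at most
\[
(1-\gamma)\delta_x(p)+\eta m\le D(p)-\gamma D(p)+2\eta m .
\]
There are three cases.
\begin{itemize}
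\item Suppose $Q(p)$ contains a new rook. Then $|i-j|<5\tau m/\gamma<cm/2$, so $\gamma D(p)\ge\gamma cm/2=8\tau m$. Hence $\delta_{x'}(p)\le D(p)-8\tau m+2\eta m+5\tau m\le D(p)$.
\item Suppose it contains no new rook and $p$ is not low. Then $\gamma D(p)\ge\gamma\theta m=2\eta m$, so $\delta_{x'}(p)\le D(p)$.
\item Suppose it contains no new rook and $p$ is low. Then $Q(p)\subseteq O$, so $\delta_{x'}(p)=0$.
\end{itemize}

\emph{Step 4: counting.} Split $\{1,\dots,s\}$ into $r'$ nearly equal intervals. Every $\pi$ preserving them is allowed in Step 3, so there are at least $s!/(r')^{2\gamma m}$ choices of $\pi$. Give the pair $(x,\pi)$ weight $1/s!$. The total weight is at least $\frac12|\mathcal X|\,(r')^{-2\gamma m}$.

On the other hand, fix $x'$ and the set $\{a_1,\dots,a_s\}$. These determine $\pi$, and they determine $x$ outside those $s$ rows. So they come from at most $s!$ pairs, of total weight at most $1$. There are at most $(e/(2\gamma))^{2\gamma m}$ sets of at most $2\gamma m$ rows. Therefore
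\[
|\mathcal X|\le2\left(\frac{e\,r'}{2\gamma}\right)^{2\gamma m}N(D)\le e^{\eps m}N(D)
\]
by \eqref{gamma}.
\end{proof}

\section{Entropy Formula}

\subsection{Cutting into blocks}
Let $w\in S_n$. A \emph{block} is an interval $B=(a,a+m]$ of $\{1,\dots,n\}$. Its ceiling, of size $m=|B|$, is
\[
D_B(i,j)=\delta_w(a+i,a+j).
\]
So $N(D_B)$ counts the elements of $[\id,w]$ that fix everything outside $B$. Fix a rational number $\kappa\in(0,1/2)$.

\begin{lemma}\label{cuts}
One can find in polynomial time cuts $0=t_0<t_1<\dots<t_r=n$ such that
\begin{enumerate}[(i)]
\item $\sum_jh_w(t_j)\le2\kappa n$;
\item $h_w(t)>\kappa(t_j-t_{j-1})/2$ whenever $t_{j-1}<t<t_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_0=0$, and let $s_{k+1}$ be the least $t>s_k$ with $h_w(t)\le\kappa(t-s_k)$. Since $h_w(n)=0$, this process ends at $n$.

Now subdivide each $(s_k,s_{k+1}]$ from the right. Start with $t'=s_{k+1}$. If some $t$ with $s_k<t<t'$ satisfies $h_w(t)\le\kappa(t'-t)$, cut at the largest such $t$, replace $t'$ by $t$, and repeat.

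Each of the two passes contributes at most $\kappa n$ to the sum in (i). If $t_{j-1}<t<t_j$, the first pass gives $h_w(t)>\kappa(t-t_{j-1})$ and the second gives $h_w(t)>\kappa(t_j-t)$. Their average is (ii).
\end{proof}

Put $\varphi(\kappa)=4\kappa\log\frac1\kappa+\log\frac{1+\kappa}{1-\kappa}$, which tends to $0$ with $\kappa$.

\begin{lemma}\label{product}
If the cuts satisfy Lemma \ref{cuts}(i) and $B$ runs over the blocks $(t_{j-1},t_j]$, then
\[
0\le\log|[\id,w]|-\sum_B\log N(D_B)\le\varphi(\kappa)n .
\]
\end{lemma}

\begin{proof}
Let $Y$ be the parabolic subgroup preserving all the blocks. For $y\in Y$, the function $\delta_y$ is that of the $j$-th factor of $y$ on $[t_{j-1},t_j]^2$, and it vanishes outside these squares. Hence $|[\id,w]\cap Y|=\prod_BN(D_B)$. This gives the first inequality.

Write $x\le w$ as $x=\bar xy$, with $y\in Y$ and $\bar x$ the shortest element of $xY$. The lengths add, so $y\le x\le w$. It remains to bound the number of cosets $xY$ with $x\le w$.

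Let $\beta(b)$ be the index of the block containing $b$. The coset $xY$ is determined by the integers $d_b=\beta(x^{-1}(b))-\beta(b)$ for $1\le b\le n$. Exactly $h_x(t_j)$ rooks cross the cut $t_j$ in each direction, so
\[
\sum_b|d_b|=2\sum_jh_x(t_j)\le2\sum_jh_w(t_j)\le4\kappa n .
\]
Since $\sum_{d\in\mathbb Z^n}\kappa^{\sum|d_b|}=\big(\frac{1+\kappa}{1-\kappa}\big)^n$, there are at most $e^{\varphi(\kappa)n}$ such vectors.
\end{proof}

\subsection{Dilations}
The entropy is a limit of sizes of intervals, so the estimates above apply to it too. For $M\ge1$, split the rows and the columns of $S_{nM}$ into $n$ intervals of length $M$. Let $w^M$ be the permutation $w_T$ for the table $T=Mw$. Then $\delta_{w^M}(Mi,Mj)=M\delta_w(i,j)$.

For $B=(a,a+m]$, let $D_B^M$ be the ceiling of the block $(Ma,Ma+Mm]$ of $w^M$. Put
\[
\lambda_M(B)=\frac1M\log N(D^M_B)-m\log M .
\]
In particular $\lambda_1(B)=\log N(D_B)$.

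\begin{lemma}\label{limit}
As $M$ tends to infinity through factorials, $\lambda_M(B)$ tends to $\Ent(D_B)-m$.
\end{lemma}

\begin{proof}
Extend $x\in S_{mM}$ by the identity outside the block and apply Lemma \ref{tables} to $w^M$. This shows that $\delta_x\le D_B^M$ if and only if the $m\times m$ doubly stochastic matrix $P=\tab(x)/M$ satisfies $\delta_P\le D_B$. By \eqref{fiber} and Stirling's formula, the number of permutations with table $MP$ has logarithm
\[
M\big(H(P)-m+m\log M\big)+O\big(m^2\log(M+1)\big).
\]
There are at most $(M+1)^{m^2}$ tables. The matrices $P$ with $\delta_P\le D_B$ form a rational polytope. Its rational points are dense, and each of them occurs for all large factorials $M$. As $H$ is continuous, the result follows.
\end{proof}

The cuts $Mt_j$ satisfy Lemma \ref{cuts}(i) for $w^M$. Apply Lemma \ref{product} to them, divide by $M$, and use Lemma \ref{limit} for each block and for $(0,n]$. We obtain
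\begin{equation}\label{entproduct}
0\le\Ent(w)-\sum_B\Ent(D_B)\le\varphi(\kappa)n .
\end{equation}

\begin{prop}\label{long}
For every $\eps\in(0,1)$ there is $m_0=m_0(\eps,\kappa)$ such that every block $B$ given by Lemma \ref{cuts}, of size $m\ge m_0$, satisfies
\[
\big|\log N(D_B)-(\Ent(D_B)-m)\big|\le3\eps m .
\]
\end{prop}

\begin{proof}
Write $D=D_B$ and $D^M=D^M_B$. By Lemma \ref{cuts}(ii) and the Lipschitz property, $D(t,t)\ge\kappa m/2-1$ for all $t$, and then $D^M(t,t)\ge M(\kappa m/2-2)$ for all $t$. So $D^M$ is $\kappa/4$-thick for every $M\ge1$, provided $m\ge8/\kappa$.

Take $\eta$ from Proposition \ref{raise} with $c=\kappa/4$, and put $k=\lceil8/\eta\rceil$. For large $m$ choose integers $0=\ell_0<\dots<\ell_k=m$ with $m_a:=\ell_a-\ell_{a-1}\le\eta m/4$. Call a non-negative real $k\times k$ matrix $T$ \emph{admissible} if its row sums and its column sums are $m_1,\dots,m_k$, and
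\[
T[a,b]-\max(\ell_a-\ell_b,0)\le D(\ell_a,\ell_b)\quad\text{for all }a,b.
\]
The diagonal matrix is admissible. Let $F$ be the maximum, over admissible $T$, of
\[
f(T)=2\sum_am_a\log m_a-\sum_{a,b}T_{ab}\log T_{ab}-m .
\]
This number does not depend on $M$.

Split the rows and the columns of $S_{mM}$ at the points $M\ell_a$. By \eqref{fiber}, the number of permutations with table $T'$ has logarithm
\begin{equation}\label{stirling}
M\big(f(T'/M)+m\log M\big)+O\big(k^2\log(mM)\big).
\end{equation}
If $\delta_x\le D^M$, then $\tab(x)/M$ is admissible. There are at most $(mM+1)^{k^2}$ tables. Hence $\lambda_M(B)\le F+\eps m$ for large $m$, uniformly in $M$.

Conversely, let $T$ attain $F$. By the integrality of network flows, there is a table $T'$ whose entries differ from those of $MT$ by less than $1$. Then $Mf(T'/M)=MF+O(k^2\log(mM))$. A permutation $x$ with table $T'$ satisfies $\delta_x\le D^M+k^2$ at the corners $(M\ell_a,M\ell_b)$. Every point is within $\ell^1$-distance $\eta mM/4$ of a corner, and $\delta_x-D^M$ is $2$-Lipschitz. So $\delta_x\le D^M+\eta mM$ everywhere when $m$ is large. Now \eqref{stirling} and Proposition \ref{raise} give $\lambda_M(B)\ge F-2\eps m$, again uniformly in $M$.

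It follows that $|\lambda_1(B)-\lambda_M(B)|\le3\eps m$ for all $M$. We conclude by Lemma \ref{limit}.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}
Fix $\eps\in(0,1)$ and choose $\kappa$ with $\varphi(\kappa)+2\kappa\le\eps$. Take the cuts of Lemma \ref{cuts} and the number $m_0$ of Proposition \ref{long}. Call a block \emph{short} if its size is less than $m_0$, and \emph{long} otherwise.

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{product} and \eqref{entproduct}, the quantity to be bounded is at most
\[
\varphi(\kappa)n+\sum_B\big|\log N(D_B)-\Ent(D_B)+|B|\big| .
\]
The long blocks contribute at most $3\eps n$ to the sum.

Put $K=m_0^2$. For a short block of size $m$, both $\log N(D_B)$ and $\Ent(D_B)$ lie in $[0,m\log m]$, so it contributes at most $K$. Let $t_j$ be its right endpoint. The short blocks with $h_w(t_j)>K$ contribute at most $\sum_jh_w(t_j)\le2\kappa n$. The number of the remaining short blocks is at most $|\{1\le t\le n\mid h_w(t)\le K\}|$. This proves the theorem with $4\eps$ in place of $\eps$.
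\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Enlarge $m_0$ so that $\eps m_0\ge2$. For each short block compute $N(D_B)$ by listing all permutations of $B$.

For each long block, of size $m$, compute $\Ent(D_B)$ to within $2$ as follows. Replace $-t\log t$ by its piecewise linear interpolation at the multiples of $1/m^2$. This changes $H$ by at most $1$. The interpolation is concave, so after rounding its coefficients we have a linear program of polynomial size.

Add up $\log N(D_B)$ over the short blocks and the estimates of $\Ent(D_B)-|B|$ over the long ones. By Lemma \ref{product} and Proposition \ref{long}, the result is within $5\eps n$ of $\log|[\id,w]|$. The running time is $O_\eps(n)+n^{O(1)}$.
\end{proof}

\section{On general intervals}

Write $\alpha(G)$ for the largest size of an independent set in a graph $G$. We use the following consequence of the PCP theorem.

\begin{theorem}[\cite{ALMSS,BK}]\label{pcp}
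There is $\xi>0$ for which the following is NP-hard. Given a graph $G$ with $\nu$ vertices and maximum degree at most $3$, and a number $a$, distinguish $\alpha(G)\ge a$ from $\alpha(G)\le a-\xi\nu$.
\end{theorem}

Fix such a graph, with vertices $1,\dots,\nu$ and edge set $E$, so that $|E|\le3\nu/2$. Fix also an integer $L\ge2$. We construct an interval whose size is, up to a known factor and an error independent of $L$, equal to $L^{\alpha(G)}$.

\subsection{The interval of a graph}
Our tables have their rows grouped into \emph{bands} of three. From top to bottom the row bands are labeled
\[
\tp,\quad 1,\quad 1+\tfrac12,\quad 2,\quad 2+\tfrac12,\quad\dots,\quad\nu,\quad\bt .
\]
The columns are also grouped into bands of three: first $\lf$, then one band for each edge $f\in E$, and finally $\rt$. The three rows or columns of a band $I$ are $I^-<I^0<I^+$. A row band and a column band meet in a $3\times3$ \emph{tile}.

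Define two tables $U$ and $W$ by the following list. All other tiles are zero.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{l|c|c}
\text{tile}&U&W\\\hline
(v,\lf)&\tile{0&1&0\\0&1&0\\0&0&0}&\tile{0&0&0\\0&1&0\\0&1&0}\\
(v,\rt)&\tile{0&L&0\\0&0&0\\0&L&0}&\tile{0&L+1&0\\0&0&0\\0&L-1&0}\\
(\tp,f)&\tile{0&0&0\\L&0&L\\0&0&0}&\tile{0&0&0\\L-1&0&L+1\\0&0&0}\\
(\bt,f)&\tile{0&0&0\\L&0&L\\0&0&0}&\tile{0&0&0\\L+1&0&L-1\\0&0&0}\\
(v,f),\ v\in f&\tile{0&0&1\\0&0&0\\1&0&0}&\tile{1&0&0\\0&0&0\\0&0&1}\\
(v+\frac12,f),\ v=\min f&\tile{0&0&0\\0&1&0\\0&0&0}&\tile{0&0&0\\0&1&0\\0&0&0}
\end{array}
\]
Here $v$ runs over the vertices and $f$ over the edges. The tiles $(v,\rt)$, $(\tp,f)$ and $(\bt,f)$ are the \emph{end tiles}. The cells where $U$ equals $L$ are \emph{heavy}.

For rows $a<a'$ and columns $b<b'$, let $\langle a,a';b,b'\rangle$ be the matrix with $+1$ at $(a,b')$ and $(a',b)$, and $-1$ at $(a,b)$ and $(a',b')$. Its row and column sums vanish. Its rank function $[i,j]$ is the indicator of $a\le i<a'$, $b\le j<b'$. Reading off the list, we have
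\begin{equation}\label{WU}
W-U=\sum_v\langle v^-,v^+;\lf^0,\rt^0\rangle+\sum_f\langle\tp^0,\bt^0;f^-,f^+\rangle-\sum_{v\in f}\langle v^-,v^+;f^-,f^+\rangle .
\end{equation}
So $U$ and $W$ have the same row and column sums. Their total sum is
\begin{equation}\label{size}
n=2L(\nu+2|E|)+2\nu+5|E|\le18L\nu .
\end{equation}

For a table $T$ with these row and column sums, put $\Delta_T(i,j)=T[i,j]-U[i,j]$. By \eqref{WU}, the function $\Delta_W$ is a sum of indicators of horizontal corridors, one for each vertex, and of vertical corridors, one for each edge, lowered by $1$ where a vertex meets an incident edge. It has three properties:
\begin{enumerate}[(a)]
\item $0\le\Delta_W\le2$.
\item $\Delta_W$ vanishes at the corners of all tiles, that is, on the boundary and at the points $(I^+,J^+)$.
\item If $v\in f$, then $\Delta_W=1$ at the four points of $\{v^-,v^0\}\times\{f^-,f^0\}$.
\end{enumerate}

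Let $u=u_U$ and $w=w_W$, both in $S_n$. Call $T$ \emph{feasible} if $0\le\Delta_T\le\Delta_W$. By Lemma \ref{tables}, we have $u\le w$, and $[u,w]$ is exactly the set of permutations with a feasible table.

\subsection{The score of a table}
The \emph{score} $\sigma(T)$ is the sum of the central entries of the end tiles of $T$. Let $\Gamma$ be the number of permutations with table $U$. It is given by \eqref{fiber}.

\begin{lemma}\label{weight}
There are at most $9^{90\nu}$ feasible tables. A feasible table $T$ is the table of at most $\Gamma L^{\sigma(T)}$ permutations.
\end{lemma}

\begin{proof}
The sum of $T-U$ over a rectangle is the alternating sum of $\Delta_T$ at its four corners. By (b), every tile has the same sum in $T$ as in $U$. So $T$ vanishes outside the $2\nu+5|E|\le10\nu$ tiles of the list. By (a), each entry of $T-U$ lies between $-4$ and $4$. This gives the first claim.

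The rows $\tp^\pm$, $\bt^\pm$ and the columns $\rt^\pm$ have sum zero. Hence, in an end tile, $T$ is supported on the two heavy cells and the center, and these three entries add up to $2L$. It follows that $\sigma(T)$ is the sum of $L-T_{ab}$ over all heavy cells. By \eqref{fiber}, the number of permutations with table $T$ is
\begin{equation}\label{ratio}
\Gamma\prod_{a,b}\frac{U_{ab}!}{T_{ab}!}.
\end{equation}
The factor of a heavy cell is at most $L^{L-T_{ab}}$. Every other factor is at most $1$.
\end{proof}

\begin{lemma}\label{sound}
From a feasible table $T$ one can compute in polynomial time an independent set of $G$ of size at least $\sigma(T)-|E|$.
\end{lemma}

\begin{proof}
Each row $v^0$ has sum $1$, and so does each column $f^0$. In $U$, the unit of row $v^0$ lies in the tile $(v,\lf)$. The unit of column $f^0$ lies in the band $\min f+\frac12$, between the bands of the two endpoints of $f$.

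Let $A$ be the set of vertices $v$ such that $T$ has a $1$ at the center of $(v,\rt)$. Call an edge $f$ \emph{active} if $T$ has a $1$ at the center of $(\tp,f)$ or of $(\bt,f)$; it cannot have both. Then $\sigma(T)$ is $|A|$ plus the number of active edges. We claim that no active edge has both endpoints in $A$.

Let $v\in A$ and $v\in f$. Comparing row $v^0$ in $T$ and in $U$ gives
\begin{equation}\label{rowstep}
\Delta_T(v^0,j)-\Delta_T(v^-,j)=1\quad\text{for }j\in\{f^-,f^0\}.
\end{equation}
Suppose that the unit of column $f^0$ is in the band $\tp$ and $v=\min f$, or that it is in the band $\bt$ and $v=\max f$. Comparing column $f^0$ in $T$ and in $U$ gives
\begin{equation}\label{colstep}
\Delta_T(i,f^-)-\Delta_T(i,f^0)=\pm1\quad\text{for }i\in\{v^-,v^0\},
\end{equation}
with the sign $+$ in the first case and $-$ in the second. By \eqref{rowstep} and \eqref{colstep}, the values of $\Delta_T$ at two opposite points of $\{v^-,v^0\}\times\{f^-,f^0\}$ differ by $2$. This contradicts (c) and proves the claim.

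If $A$ contains $g$ edges, then $\sigma(T)\le|A|+|E|-g$. Deleting one endpoint of each of these edges from $A$ leaves an independent set of size at least $|A|-g$.
\end{proof}

\begin{lemma}\label{complete}
For every independent set $A$ of $G$, there is a feasible table that is the table of exactly $\Gamma L^{|A|+|E|}$ permutations.
\end{lemma}

\begin{proof}
Start with $U$. For each $v\in A$ add $\langle v^0,v^+;\lf^0,\rt^0\rangle$. For each edge $f=\{v<v'\}$, put $\rho=(v+\frac12)^0$ and add
\[
\langle\rho,\bt^0;f^0,f^+\rangle\ \text{ if }v'\notin A,\qquad\langle\tp^0,\rho;f^-,f^0\rangle\ \text{ if }v'\in A .
\]
Call the result $T$. Each of these $|A|+|E|$ matrices lowers one heavy cell from $L$ to $L-1$, lowers one other cell from $1$ to $0$, and raises two cells from $0$ to $1$. All these cells are distinct. So $T$ is a table, and \eqref{ratio} equals $\Gamma L^{|A|+|E|}$.

The function $\Delta_T$ is a sum of indicators, with at most one inside each corridor of \eqref{WU}. So it is non-negative, and it can exceed $\Delta_W$ only at the points in (c), and only if the indicators of an edge and of one of its endpoints both pass there. The indicator of $f=\{v<v'\}$ meets the band of $v'$ only if $v'\notin A$. It meets the band of $v$ only if $v'\in A$, and then $v\notin A$. Hence $T$ is feasible.
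\end{proof}

\subsection{Proof of Theorem \ref{C}}
By Lemma \ref{sound}, every feasible table has score at most $\alpha(G)+|E|$. Lemmas \ref{weight} and \ref{complete} then give
\begin{equation}\label{sandwich}
\Gamma L^{\alpha(G)+|E|}\le|[u,w]|\le9^{90\nu}\,\Gamma L^{\alpha(G)+|E|}.
\end{equation}
Fix the constant $L$ so that $L^\xi\ge5\cdot9^{90}$, and put $c=2^{1/(18L)}$. By \eqref{size} we have $c^n\le2^\nu$. The permutations $u,w$ and the number $\Gamma$ are computable from $G$ in polynomial time.

Put $\Theta=\Gamma L^{a+|E|}$. By \eqref{sandwich}, we have $|[u,w]|\ge\Theta$ if $\alpha(G)\ge a$, and $|[u,w]|\le5^{-\nu}\Theta$ if $\alpha(G)\le a-\xi\nu$. An estimate within a factor $2^\nu$ distinguishes the two cases. By Theorem \ref{pcp}, this proves (i). A randomized estimate would give $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.

It remains to treat sampling. By Lemma \ref{weight} and \eqref{sandwich}, the proportion of $x\in[u,w]$ with
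\[
\sigma(\tab(x))\le\alpha(G)+|E|-\xi\nu
\]
is at most $9^{90\nu}L^{-\xi\nu}\le1/5$. Suppose we can sample within total variation distance $1/2$. Then, with probability at least $3/10$, Lemma \ref{sound} turns the sample into an independent set of size greater than $\alpha(G)-\xi\nu$. Accept if the set found has size greater than $a-\xi\nu$. This test never accepts when $\alpha(G)\le a-\xi\nu$, and it accepts with probability at least $3/10$ when $\alpha(G)\ge a$. Hence $\mathrm{NP}=\mathrm{RP}$. \qed

\begin{thebibliography}{99}\small
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, Proof verification and the hardness of approximation problems, \emph{J. ACM} 45 (1998).
\bibitem{BK} P. Berman and M. Karpinski, On some tighter inapproximability results, \emph{ICALP 1999}, Lecture Notes in Comput. Sci. 1644.
\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
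\bibitem{BW} A. Bj\"orner and M. Wachs, Permutation statistics and linear extensions of posets, \emph{J. Combin. Theory Ser. A} 58 (1991).
\bibitem{BCH} J. Boretsky, A. Cornejo, R. Hodges, P. Horn, N. Lesnevich and T. McAllister, Comparability in Bruhat orders, arXiv:2601.21158.
\bibitem{CFLP} F. Castillo, D. de la Fuente, N. Libedinsky and D. Plaza, On the size of Bruhat intervals, arXiv:2309.08539.
\bibitem{Boat} F. Castillo, D. de la Fuente, N. Libedinsky and D. Plaza, Paper BOAT, arXiv:2504.04489.
\bibitem{CM} N. Christo and M. Michelen, Comparability of random permutations in the strong Bruhat order, arXiv:2602.16625.
\bibitem{CK} B. Cuckler and J. Kahn, Entropy bounds for perfect matchings and Hamiltonian cycles, \emph{Combinatorica} 29 (2009).
\bibitem{DP} S. Dittmer and I. Pak, Counting linear extensions of restricted posets, arXiv:1802.06312.
\bibitem{DFK} M. Dyer, A. Frieze and R. Kannan, A random polynomial-time algorithm for approximating the volume of convex bodies, \emph{J. ACM} 38 (1991).
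\bibitem{HP} A. Hammett and B. Pittel, How often are two permutations comparable?, \emph{Trans. Amer. Math. Soc.} 360 (2008).
\bibitem{JSV} M. Jerrum, A. Sinclair and E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, \emph{J. ACM} 51 (2004).
\bibitem{JVV} M. Jerrum, L. Valiant and V. Vazirani, Random generation of combinatorial structures from a uniform distribution, \emph{Theoret. Comput. Sci.} 43 (1986).
\bibitem{KK} A. Karzanov and L. Khachiyan, On the conductance of order Markov chains, \emph{Order} 8 (1991).
\bibitem{KKRW} R. Kenyon, D. Kr\'al', C. Radin and P. Winkler, Permutations with fixed pattern densities, \emph{Random Structures Algorithms} 56 (2020).
\bibitem{KW} Y. Kodama and L. Williams, The full Kostant--Toda hierarchy on the positive flag variety, \emph{Comm. Math. Phys.} 335 (2015).
\bibitem{LM} C. Liu and B. Meng, Hidden circuits and exact counting in ordered graphs, arXiv:2609.18132.
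\bibitem{Po} S. Poljak, A note on stable sets and colorings of graphs, \emph{Comment. Math. Univ. Carolinae} 15 (1974).
\bibitem{Sj} J. Sj\"ostrand, Bruhat intervals as rooks on skew Ferrers boards, \emph{J. Combin. Theory Ser. A} 114 (2007).
\bibitem{Tr} J. Trashorras, Large deviations for symmetrised empirical measures, \emph{J. Theoret. Probab.} 21 (2008).
\bibitem{TW} E. Tsukerman and L. Williams, Bruhat interval polytopes, \emph{Adv. Math.} 285 (2015).
\end{thebibliography}

\end{document}
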